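\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Int}{\operatorname{int}}

\title{Two torus surgeries unknot every surface in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two closed connected smooth surfaces in $S^4$ with the same topological
type and normal Euler number are related by two torus surgeries in the
complement. The same holds in every simply connected $4$-manifold, and for
surfaces with a common boundary. After one connected sum with $S^2\times S^2$,
each of the two surgeries can be made to preserve the ambient manifold. Every
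knotted torus in $S^4$ is unknotted by a simultaneous surgery on two disjoint
tori that returns $S^4$. We do not decide whether every surface can be unknotted
with the ambient manifold equal to $S^4$ after each individual surgery. For
surfaces other than spheres and tori, we prove that surgeries supported near the
surface and a graph cannot do this in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A crossing change on a classical knot is a Dehn surgery in its complement that
returns the $3$-sphere, so every knot can be untied by such surgeries. We study
the corresponding operation on surfaces. All manifolds are smooth, all
$4$-manifolds are connected and oriented, and surfaces may be nonorientable.

Let $F$ be a properly embedded surface in a compact $4$-manifold $X$. A
\emph{torus surgery} on $(X,F)$ removes a tubular neighborhood $T^2\times D^2$
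of a torus in $\Int X\setminus F$ and glues it back by a diffeomorphism of the
boundary. Its inverse is again a torus surgery. It does not change the
topological type of $F$ or the normal Euler number $e(F)\in\Z$. When $F$ has
boundary, $e(F)$ is taken relative to a fixed framing of
$\partial F\subset\partial X$. The unknotting question asks whether every closed
connected surface in $S^4$ can be turned into an unknotted one by torus
surgeries while the ambient manifold remains $S^4$; compare the problems on
knotted surfaces in \cite{K3}.

We write $(X,f)$ for a pair whose surface is parametrized by an embedding
$f\colon\Sigma\to X$. Two pairs $(X,f)$ and $(X',f')$ with the same boundary are
\emph{equivalent} if there is an orientation-preserving diffeomorphism
$\Phi\colon X\to X'$, equal to the identity on the boundary, with
$\Phi\circ f=f'$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact simply connected $4$-manifold and $\Sigma$ a compact
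connected surface. Let $f_0,f_1\colon\Sigma\to X$ be proper embeddings that
agree near $\partial\Sigma$ and have the same normal Euler number. Then two
successive torus surgeries turn $(X,f_0)$ into a pair equivalent to $(X,f_1)$.
The intermediate ambient manifold is
\[
X\#(S^2\times S^2)\#(S^1\times S^3).
\]
\end{theorem}

No hypothesis is made on the knot groups or on the homology classes. In
particular, two torus surgeries unknot any closed connected surface in $S^4$,
and two torus surgeries relate any two slice disks for a knot.

\begin{corollary}\label{cor:stable}
In the situation of Theorem~\ref{thm:main}, regard $f_0$ and $f_1$ as
embeddings in $X'=X\#(S^2\times S^2)$, with the sum taken away from the
surfaces. Then $(X',f_0)$ and $(X',f_1)$ are related by two torus surgeries,
each of which returns a manifold diffeomorphic to $X'$.
\end{corollary}

Thus the unknotting question has a positive answer after a single stabilization
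of $S^4$, with a bound independent of the surface. For tori we can avoid the
stabilization if two surgeries may be performed at once.

\begin{theorem}\label{thm:tori}
Let $F\subset S^4$ be a torus with tubular neighborhood $N$. There are disjoint
tori $L_1,L_2\subset\Int N\setminus F$ and surgeries on them such that:
\begin{enumerate}
\item performing both surgeries gives $S^4$ with an unknotted torus;
\item performing either one alone gives an integral homology $4$-sphere.
\end{enumerate}
\end{theorem}

Our last result shows that this has no counterpart in higher genus or for
nonorientable surfaces. Let $F$ be a closed connected surface in an
$\F_2$-homology $4$-sphere $M$. Linking number modulo $2$ defines a character
$\varepsilon\colon\pi_1(M\setminus F)\to\{\pm1\}$. For a ring $R$, let $R^-$ be
the local system given by $\varepsilon$, and put
\[
\mathcal D(M,F)=H_1\bigl(M\setminus F;\Z[\tfrac12]^-\bigr).
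\]
This group is zero for unknotted surfaces. A \emph{graph neighborhood} of $F$ is
a submanifold of $M$ obtained from a tubular neighborhood of $F$ by attaching
finitely many $4$-dimensional $1$-handles.

\begin{theorem}\label{thm:local}
Let $F$ be a closed connected surface in an $\F_2$-homology $4$-sphere $M_0$,
and suppose that $F$ is neither a sphere nor a torus. Let
\[
(M_0,F),\ (M_1,F),\ \ldots,\ (M_n,F)
\]
be a sequence of torus surgeries that leaves the complement of a graph
neighborhood of $F\subset M_0$ untouched. If every $M_i$ is an $\F_2$-homology
sphere, then $\mathcal D(M_0,F)$ embeds in $\mathcal D(M_n,F)$.
\end{theorem}

These results fall short of the strict form of the unknotting question, in which
the ambient manifold must be $S^4$ after every individual surgery. We leave that
form open, and we do not show that the number two in Theorem~\ref{thm:main} is
optimal.

Torus surgery in $S^4$ was studied by Iwase \cite{Iwase} and Larson
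\cite{Larson}. Larson and Meier \cite{LM} used it to modify fibered $2$-knots.
The closest earlier work is that of Baykur and Sunukjian \cite{BS}, who applied
Asimov's round handles \cite{Asimov} to convert cobordisms into sequences of
torus surgeries. The length of such a sequence depends on the number of handles
in the cobordism. To our knowledge, Theorem~\ref{thm:main} gives the first
uniform bound valid for all knotted surfaces.

The proof starts by doing surgery on a meridian of the surface. The result can
also be obtained by deleting a disk from the surface, doing surgery on the new
boundary circle, and capping off. A surface with a disk deleted shrinks to a
graph, so this second description retains only the normal Euler number. This is
a light bulb phenomenon. For spheres it goes back to Litherland
\cite{Litherland}, and stronger isotopy statements for homologous orientable
surfaces with dual spheres are due to Gabai \cite{Gabai}; see also
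\cite{AKMRS}. We give a direct argument that includes nonorientable and
nonhomologous surfaces. Asimov's lemma then combines the circle surgery with a
sphere surgery to form one torus surgery.

Theorem~\ref{thm:tori} uses the product of a circle with an annulus twist, in
the sense of Osoinach \cite{Osoinach}. It depends on tori homologous to $F$ in
$N$. For the surfaces in Theorem~\ref{thm:local}, cup products exclude such tori
at every stage.

\medskip
\noindent\textbf{Organization.}
Sections~\ref{sec:round} and~\ref{sec:meridian} treat round handles and surgery
on a meridian. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:stable}. Sections~\ref{sec:tori} and~\ref{sec:local} prove
Theorems~\ref{thm:tori} and~\ref{thm:local}.

\section{Circle, sphere, and torus surgeries}\label{sec:round}

Surgery on a framed circle replaces $S^1\times D^3$ by $D^2\times S^2$. Surgery
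on a sphere with trivial normal bundle replaces $S^2\times D^2$ by
$D^3\times S^1$, and involves no choice of framing because $\pi_2(SO(2))=0$.
The following is a case of Asimov's fundamental lemma of round handles
\cite{Asimov}; see also \cite{BS}. We include the argument.

\begin{lemma}[Combining two surgeries]\label{lem:round}
Let $\gamma$ be a framed circle and $K$ a disjoint sphere with trivial normal
bundle in the interior of a connected $4$-manifold $M$. The result of surgery on
both is diffeomorphic, by the identity outside a compact subset of the interior,
to the result of one torus surgery.
\end{lemma}

\begin{proof}
Use the framing to identify a neighborhood of $\gamma$, disjoint from $K$, with
$S^1\times D^3$. Let $d\subset\Int D^3$ be a flat round disk whose boundary $u$
passes through the origin. Put $T_0=S^1\times u$, so that $\gamma\subset T_0$.
Let $T=T_0\#K$, where the tube is attached away from $\gamma$ and misses the
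interior of the solid torus $S^1\times d$. Since $K$ has trivial normal bundle,
the product normal framing of $T_0$, restricted to the complement of the
attaching disk, extends over $T$.

Attach a round handle $S^1\times D^2\times D^2$ to $M\times[0,1]$ along this
framed torus in $M\times\{1\}$, with $\gamma$ as one of the circles
$\{\mathrm{pt}\}\times\partial D^2\times\{0\}$. This changes the upper boundary
by a torus surgery. Dividing the first circle factor into two intervals divides
the round handle into a $2$-handle and a $3$-handle. The $2$-handle is attached
along $\gamma$ with the given framing. Say that it replaces $S^1\times B$ by
$D^2\times\partial B$, where $B\subset D^3$ is a small ball about the origin.

The attaching sphere of the $3$-handle is $S_0\#K$, where
\[
S_0=\bigl(S^1\times(u\setminus\Int B)\bigr)\cup
\bigl(D^2\times(u\cap\partial B)\bigr).
\]
The sphere $S_0$ bounds
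\[
\bigl(S^1\times(d\setminus\Int B)\bigr)\cup
\bigl(D^2\times(d\cap\partial B)\bigr).
\]
This is a solid torus with a $2$-handle attached along a longitude, hence a
$3$-ball. Its interior misses $K$ and the tube. The attaching sphere is
therefore isotopic to $K$, which proves the lemma.
\end{proof}

\section{Surgery on a meridian}\label{sec:meridian}

For a pair $(X,f)$ with connected surface $\Sigma$, put
\[
(X,f)^+=(X,f)\,\#\,(S^2\times S^2,\ S^2\times\{\mathrm{pt}\}),
\]
where the sum is taken at an interior point of the surface. Reflections in the
two factors show that the orientations chosen on the second pair do not matter.
The new surface is parametrized by $f$ outside a disk. Any two extensions over
the disk give equivalent pairs, by isotopy extension and the connectedness of
$\operatorname{Diff}(D^2,\partial D^2)$ \cite{Smale}. We therefore suppress
parametrizations on interior disks.

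\subsection{Capping a punctured surface}

Fix a disk $\Delta\subset\Int\Sigma$, and put
\[
\Sigma^\circ=\Sigma\setminus\Int\Delta,\qquad c=\partial\Delta.
\]
Orient $c$. Let $g\colon\Sigma^\circ\to X$ be an embedding that is proper along
$\partial\Sigma$ and sends all other points to $\Int X$. Let $s$ be a
nowhere-zero section of its normal bundle over $c$.

Frame $g(c)$ by $(n,s,s')$, where $n$ points into the surface and $s'$ completes
a positively oriented frame. Choose a corresponding tubular neighborhood
$S^1\times D^3$ that meets the surface in $S^1\times[0,v]$, where $v\in S^2$ is
the first basis vector. Replace this neighborhood by $D^2\times S^2$, and
replace $S^1\times[0,v]$ by $D^2\times\{v\}$. Denote the resulting pair by
$\mathcal C(g,s)$. By uniqueness of tubular neighborhoods, its equivalence class
is unchanged by a homotopy of $s$ or by an ambient isotopy of $(g,s)$ relative
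to $\partial X$.

\begin{lemma}[Two descriptions of the sum]\label{lem:two}
The pair $(X,f)^+$ is equivalent to each of the following.
\begin{enumerate}
\item The result of surgery on a suitably framed meridian of $f(\Sigma)$.
\item The pair $\mathcal C(f|_{\Sigma^\circ},s)$, where $s$ extends to a
nowhere-zero normal field over $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write
\[
S^4=\partial(D^2\times D^3)=(S^1\times D^3)\cup(D^2\times S^2),
\]
and let $\gamma=S^1\times\{0\}$ have the product framing. Surgery on $\gamma$
gives the double of $D^2\times S^2$, which is $S^2\times S^2$. Consider the
unknotted spheres
\[
S_1=\{0\}\times S^2,\qquad S_2=\partial\bigl(D^2\times[-v,v]\bigr).
\]

The circle $\gamma$ is isotopic to a meridian of $S_1$. After surgery, $S_1$
becomes $\{\mathrm{pt}\}\times S^2$.

The same circle is the equator of $S_2$. Delete the hemisphere containing
$D^2\times\{-v\}$. The last two vectors of the product framing are constant and
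extend over that hemisphere. The capping construction doubles $D^2\times\{v\}$
and gives $S^2\times\{v\}$.

Both constructions thus produce $S^2\times S^2$ with a factor sphere. Now take
the connected sum with $(X,f)$, at a point of $S_1$ in the first case and at
$(0,v)\in S_2$ in the second. Summing with an unknotted sphere in $S^4$ does not
change $(X,f)$, so both assertions follow.
\end{proof}

\subsection{Independence of the knot type}

\begin{lemma}[Punctured surfaces]\label{lem:spine}
Suppose that $X$ is simply connected. Any two embeddings
$g_0,g_1\colon\Sigma^\circ\to X$ as above that agree near $\partial\Sigma$ are
ambiently isotopic relative to $\partial X$.
\end{lemma}

\begin{proof}
If $\partial\Sigma\ne\varnothing$, let $B$ be a thin collar of $\partial X$. If
$\Sigma$ is closed, first isotope the embeddings to agree near an interior
point, and let $B$ be a small ball around its image. In either case we may
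assume that
\[
A=g_0^{-1}(B)=g_1^{-1}(B)
\]
is a collar of $\partial\Sigma$ or a disk, and that $g_0=g_1$ near $A$. The
manifold $X\setminus\Int B$ is simply connected.

The surface $\Sigma^\circ$ is connected and has the free boundary circle $c$.
It is therefore a regular neighborhood of the union of $A$ with finitely many
disjoint arcs $\alpha_j$ that meet $A$ only in their endpoints. The arcs
$g_0|_{\alpha_j}$ and $g_1|_{\alpha_j}$ are homotopic relative to their ends in
$X\setminus\Int B$. In dimension four, a generic homotopy of a family of
disjoint arcs is an isotopy. We may thus assume that the embeddings agree on
every $\alpha_j$.

The derivatives of $g_0$ and $g_1$ transverse to $\alpha_j$ give two
nowhere-zero sections of the rank-three normal bundle of the image arc. They
agree near its ends. Since $\pi_1(S^2)=0$, they are homotopic relative to the
ends. After an isotopy near the arcs, uniqueness of tubular neighborhoods makes
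$g_0$ and $g_1$ agree on a neighborhood of $A\cup\bigcup_j\alpha_j$.

Finally, $\Sigma^\circ$ can be shrunk into this neighborhood through embeddings
in itself that are fixed near $\partial\Sigma$. Hence $g_0$ and $g_1$ are
isotopic, and the isotopy extends to $X$.
\end{proof}

\begin{proposition}\label{prop:forget}
Under the hypotheses of Theorem~\ref{thm:main}, the pairs $(X,f_0)^+$ and
$(X,f_1)^+$ are equivalent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:two}, $(X,f_i)^+$ is equivalent to
$\mathcal C(f_i|_{\Sigma^\circ},s_i)$, where $s_i$ extends without zeros over
$\Delta$. Consequently the Euler number of the normal bundle over
$\Sigma^\circ$, relative to $s_i$ and the fixed framing on $\partial\Sigma$,
equals $e(f_i(\Sigma))$. These numbers are integers even when $\Sigma$ is
nonorientable, because the orientation of $X$ identifies the orientation systems
of the tangent and normal bundles.

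By Lemma~\ref{lem:spine}, we may assume that the two embeddings of
$\Sigma^\circ$ coincide. Then $s_0$ and $s_1$ are sections of the same trivial
plane bundle over $c$. Their relative winding number is, up to sign, the
difference of the two relative Euler numbers, and so it is zero. The sections
are therefore homotopic, and the capped pairs are equivalent.
\end{proof}

\section{Relating two surfaces by two surgeries}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i=0,1$, let $\gamma_i$ be the framed meridian of $f_i(\Sigma)$ from
Lemma~\ref{lem:two}. Let $K_i$ be an unknotted sphere in a small ball disjoint
from $\gamma_i\cup f_i(\Sigma)$. Surgery on $K_i$ adds a summand
$S^1\times S^3$.

Apply Lemma~\ref{lem:round} in the connected manifold $X\setminus f_i(\Sigma)$.
It shows that one torus surgery turns $(X,f_i)$ into
\[
(X,f_i)^+\,\#\,(S^1\times S^3),
\]
with the last sum taken away from the surface. By
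Proposition~\ref{prop:forget}, the results for $i=0$ and $i=1$ are equivalent.
Perform the surgery for $i=0$, followed by the inverse of the surgery for $i=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Use the same meridians, and take $K_i$ to be a factor sphere in the summand
$S^2\times S^2$ of $X'$. Surgery on $K_i$ removes that summand. By
Lemma~\ref{lem:round}, one torus surgery turns $(X',f_i)$ into $(X,f_i)^+$,
whose ambient manifold is again $X\#(S^2\times S^2)$. Conclude with
Proposition~\ref{prop:forget} as before.
\end{proof}

\section{Simultaneous surgery for knotted tori}\label{sec:tori}

The second torus in Section~\ref{sec:main} may pass through the region glued in
by the first surgery. For knotted tori a different construction keeps the two
surgeries disjoint. Recall that a closed orientable surface in $S^4$ is
unknotted exactly when it bounds an embedded handlebody \cite{HK}.

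\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Write $N=S^1\times S^1\times D^2$, with $F=S^1\times S^1\times\{0\}$. Use the
trivialization given by a Seifert solid, so that all curves on a parallel copy
of $F$ are null-homologous in $S^4\setminus F$.

Choose distinct points $p_1,p_2\in\Int D^2\subset\mathbb C$ and a small
$\delta>0$. There is a smooth map
\[
\varphi\colon D^2\setminus\{p_1,p_2\}\longrightarrow S^1
\]
that equals $1$ near $\partial D^2$, has degree $-1$ around $p_2$, and satisfies
\[
\varphi(w)=\frac{w-p_1}{|w-p_1|}\qquad(0<|w-p_1|\le3\delta).
\]
Put $L_i=S^1\times S^1\times\{p_i\}$, let $V_i$ be its product neighborhood of
radius $\delta$, and set $Z=S^4\setminus\Int(V_1\cup V_2)$. The formula
\[
h(z_1,z_2,w)=(z_1,\varphi(w)z_2,w),
\]
extended by the identity outside $N$, defines a diffeomorphism of $Z$.

Consider the torus
\[
O=\{(z,1,p_1+2\delta u):z,u\in S^1\}\subset\Int Z.
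\]
It bounds the solid torus $S^1\times\{1\}\times\{|w-p_1|\le2\delta\}$ in $S^4$,
so it is unknotted. Its image
\[
h(O)=\{(z,u,p_1+2\delta u):z,u\in S^1\}
\]
is a section of $N\to F$. Scaling the last coordinate to zero isotopes it to $F$
inside $N$. After transporting the whole construction by an ambient isotopy
supported in $N$, we may assume that $F=h(O)$.

Reglue both $V_i$ to $Z$, composing the original attaching maps with
$h|_{\partial Z}$. Call the result $M$. The map that equals $h$ on $Z$ and the
identity on $V_1\cup V_2$ is an orientation-preserving diffeomorphism
\[
(S^4,O)\longrightarrow(M,F).
\]
This proves (1).

Let $m_i$ be the meridian of $L_i$, and let $b$ be the second circle factor on
$\partial V_i$. The surgery on $L_i$ kills $h_*(m_i)=m_i\pm b$. By our choice of
trivialization, $b$ is zero in $H_1(S^4\setminus L_i)=\Z\langle m_i\rangle$.
Surgery on $L_i$ alone therefore gives a closed $4$-manifold with $H_1=0$ and
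Euler characteristic $2$. This proves (2).
\end{proof}

\section{An obstruction to local unknotting}\label{sec:local}

Assume the hypotheses of Theorem~\ref{thm:local}. Let $U_0$ be the graph
neighborhood, obtained from $\nu F$ by attaching $k$ one-handles, and put
\[
C=M_0\setminus\Int U_0,\qquad Y=\partial C.
\]
Then $M_i=C\cup_YU_i$, where $U_{i+1}$ is obtained from $U_i$ by surgery on a
torus $T_i\subset\Int U_i\setminus F$. By general position, $C$ is connected and
$\pi_1(C)\cong\pi_1(M_0\setminus F)$. Fix a meridian $\mu\subset Y$ of the
original surface.

\begin{lemma}[Persistence of the meridian]\label{lem:persist}
For every $i$, the curve $\mu$ has odd linking number with $F$ in $M_i$, and
$H_2(U_i,F;\F_2)=0$.
\end{lemma}

\begin{proof}
All coefficients in this proof are $\F_2$. The group $H_1(C)$ is one-dimensional
and generated by $\mu$. The Mayer--Vietoris sequence and Alexander duality in
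$M_i$ give
\[
H_j(Y)\cong H_j(C)\oplus H_j(U_i)\quad(j=1,2),
\qquad
H_2(U_i)\cong H^1(C)\cong\F_2.
\]
In particular, $H_1(Y)\to H_1(U_i)$ is onto and has a one-dimensional kernel.

Choose $z\in H_2(Y)$ mapping to $[F]\in H_2(U_0)$. On the subspace
$\mu^\perp\subset H^1(Y)$ of classes vanishing on $\mu$, define
\[
q(a,a')=\langle a\smile a',z\rangle.
\]
Restriction identifies $H^1(U_0)$ with $\mu^\perp$. Under this identification,
$q$ is the pullback of the cup product form of $F$ by the surjection
$H^1(U_0)\to H^1(F)$. Its rank is therefore $r=\dim H^1(F)>0$. Since $F$ is
neither a sphere nor a torus, either $r\ge4$ or $q$ is not alternating.

We show by induction that $\mu$ bounds a $2$-chain $S_i$ in $U_i$ meeting $F$
transversely in an odd number of points. For $i=0$, take a normal disk.

Suppose that $S_i$ exists. Then $\mu$ spans the kernel of
$H_1(Y)\to H_1(U_i)$, so restriction also identifies $H^1(U_i)$ with
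$\mu^\perp$. As $q\ne0$, the class $z$ maps to the nonzero element of
$H_2(U_i)$. Hence, if a closed surface $Q\subset U_i$ is nonzero in homology,
then $q$ is the pullback of its cup product form under $H^1(U_i)\to H^1(Q)$.

The form of a torus is alternating and has rank two. For $i<n$ it follows that
$[T_i]=0$, so $S_i$ meets $T_i$ in an even number of points. Tube these points
in pairs along arcs in $T_i$. The resulting chain misses the surgery
neighborhood and has the same intersections with $F$. It survives in $U_{i+1}$
and serves as $S_{i+1}$. This completes the induction and proves the assertion
about linking numbers.

Since $S_i\cdot F=1$, the surface $F$ generates $H_2(U_i)$. Taking $Q=F$ above
and using $\operatorname{rank}q=r$, we see that $H^1(U_i)\to H^1(F)$ is onto.
Thus $H_1(F)\to H_1(U_i)$ is injective. The exact sequence of the pair gives
$H_2(U_i,F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
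Put $R=\Z[\frac12]$. By Lemma~\ref{lem:persist}, the linking characters of
$(M_0,F)$ and $(M_n,F)$ agree on $\mu$, and hence on $C$. In particular,
\[
\mathcal D(M_0,F)=H_1(C;R^-)
\]
for the local system coming from $(M_n,F)$.

Let $W$ be the exterior of $F$ in $U_n$, and write $\partial W=Y\sqcup Y'$. By
excision and Lemma~\ref{lem:persist}, $H_2(W,Y';\F_2)=0$. The local system
$\Z^-$ reduces modulo $2$ to the constant system. The universal coefficient
theorem therefore shows that $H_2(W,Y';\Z^-)$ is finite. Poincar\'e--Lefschetz
duality gives
\[
H_2(W,Y;\Q^-)\cong H^2(W,Y';\Q^-)=0,
\]
so $H_1(Y;\Q^-)\to H_1(W;\Q^-)$ is injective.

Next, $Y$ is the connected sum of the original circle bundle $\partial\nu F$
with $k$ copies of $S^1\times S^2$. The fiber $\mu$ acts by $-1$, and $2$ is
invertible in $R$. Hence the fiber is $R^-$-acyclic, and so is $\partial\nu F$
by the Serre spectral sequence. First homology with local coefficients depends
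only on the fundamental group. Computing it on the wedge of $\partial\nu F$ with
$k$ circles gives
\[
H_1(Y;R^-)\cong R^k.
\]
This group is torsion-free, so $H_1(Y;R^-)\to H_1(W;R^-)$ is also injective.

Finally, consider the exact sequence
\[
H_1(Y;R^-)\longrightarrow H_1(C;R^-)\oplus H_1(W;R^-)
\longrightarrow\mathcal D(M_n,F).
\]
If $x\in H_1(C;R^-)$ maps to zero, then $(x,0)$ comes from a class on $Y$ that
vanishes in $W$. That class is zero, and so $x=0$.
\end{proof}

The obstruction is nontrivial for every topological type in
Theorem~\ref{thm:local} and every realizable normal Euler number. An unknotted
surface has group $\Z$ or $\Z/2$, generated by a meridian, so its group
$\mathcal D$ vanishes. The group of its connected sum with the spun trefoil maps
onto the symmetric group $S_3$, with a meridian mapping to a transposition. This
gives a nonzero class in $H^1(\,\cdot\,;\F_3^-)$, so $\mathcal D\ne0$ for the
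sum. No sequence as in Theorem~\ref{thm:local} can unknot it.

\end{document}
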